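\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Kr}{\widetilde{\mathrm{K}}}
\newcommand{\KOr}{\widetilde{\mathrm{KO}}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
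\newcommand{\I}{\mathrm{I}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title[Non-negative curvature in corank at most one]{Non-negatively curved vector bundles over cohomogeneity one manifolds of corank at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 57S15, 19L47}
\keywords{Non-negative sectional curvature, vector bundle, cohomogeneity one manifold, equivariant K-theory, depth}

\begin{document}

\begin{abstract}
Let $M$ be a closed simply connected cohomogeneity one manifold of corank at most one whose singular orbits have codimension two. We show that every complex vector bundle over $M$, and the double of every real one, admits non-negative sectional curvature after adding a trivial bundle. If the principal isotropy group has abelian identity component, no stabilization is needed once the rank is large. In dimensions at most seven, neither the doubling nor the assumption on the corank is needed.

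The main tool is a depth estimate for integral equivariant K-theory. It determines, for singular orbits of any codimension, when all complex vector bundles over a simply connected cohomogeneity one manifold are stably equivariant.
\end{abstract}

\maketitle

\section*{Introduction}

By the Soul Theorem of Cheeger and Gromoll \cite{CG72}, a complete open manifold of non-negative sectional curvature is diffeomorphic to a vector bundle over a closed manifold of non-negative curvature. It is largely unknown which bundles occur. Obstructions have only been found over bases with infinite fundamental group, see \cite{BK01}, and most existence results concern the following weaker problem.

\begin{ques*}[Stable converse soul question]
Given a vector bundle $E$ over a closed manifold of non-negative curvature, is there an integer $k$ such that $E\times\rr^k$ admits a complete metric of non-negative curvature?
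\end{ques*}

The answer is positive over spheres \cite{Rig78}, over compact rank one symmetric spaces \cite{Gon17}, over many further homogeneous spaces, among them all simply connected ones of dimension at most seven \cite{GAZ21}, and over the simply connected four-manifolds of cohomogeneity one \cite{GZ00,GZ11}.

This article concerns cohomogeneity one manifolds of arbitrary dimension. Let a compact connected Lie group $G$ act on a closed connected manifold $M$ with orbit space an interval. We write $(G,H,K_-,K_+)$ for the group diagram, so that $G/H$ is a principal orbit and $G/K_\pm$ are the singular orbits, and we call
\[
c:=\rk G-\max\{\rk K_-,\rk K_+\}
\]
the \textbf{corank} of the action. If both singular orbits have codimension two, then $M$ has non-negative curvature by a theorem of Grove and Ziller \cite{GZ00}. For such actions with \emph{connected} isotropy groups, Amann, Gonz\'alez-\'Alvaro and Zibrowius obtained two results \cite[Theorem~A]{AGZ22}. First, the answer to the question is positive for complex bundles if $c=0$, $\pi_1(G)$ is torsion-free, and the commutator subgroups of $K_\pm$ are products of simply connected groups and odd special orthogonal groups. Secondly, if $c\le 1$, it is positive for some unspecified Whitney multiple $qE$ of any real bundle $E$.

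Our main result extends the first conclusion to the whole range $c\le1$, removes the conditions on $\pi_1(G)$ and on the commutator subgroups, and shows that $q=2$ always works. It also admits disconnected isotropy groups. These are measured by the index
\[
d:=[H: Z\,(H\cap K_-^0)(H\cap K_+^0)],
\]
where $Z$ is the intersection of $H$ with the centre of $G$ and the superscript $0$ denotes identity components. One has $d=1$ if $M$ is simply connected or $H$ is connected. From now on, ``non-negative curvature'' refers to the sectional curvature of a complete metric.

\begin{main}\label{A}
Let $M$ be a closed cohomogeneity one manifold with two singular orbits of codimension two and corank $c\le 1$. Suppose that $M$ is simply connected, or that $H$ is connected, or more generally that $d=1$.
\begin{enumerate}
\item For every complex vector bundle $E$ over $M$ there is an integer $k$ such that $E\times\rr^k$ admits non-negative curvature.
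\item For every real vector bundle $E$ over $M$ there is an integer $k$ such that $(E\oplus E)\times\rr^k$ admits non-negative curvature.
\item If $H^0$ is abelian, there is an integer $k_0$, depending only on the action, such that one may take $k=0$ in \textup{(1)} and \textup{(2)} whenever $E$ has rank at least $k_0$.
\end{enumerate}
For arbitrary $d$, the same holds with $E$ replaced by $qE$, where $q=d^{\lfloor \dim M/2\rfloor+1}$.
\end{main}

In this generality the bound $c\le1$ is optimal: for each $c\ge2$ there is an action with trivial $H$ and a bundle no multiple of which is stably non-negatively curved (Example~\ref{ex:rank}). In low dimensions we obtain a complete answer, which is the cohomogeneity one counterpart of the theorem from \cite{GAZ21} quoted above.

\begin{main}\label{B}
Let $M$ be a closed simply connected cohomogeneity one manifold of dimension at most seven with singular orbits of codimension two. Then for every real vector bundle $E$ over $M$ there is an integer $k$ such that $E\times\rr^k$ admits non-negative curvature. If $H^0$ is abelian, one may take $k=0$ for all bundles of sufficiently large rank.
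\end{main}

\begin{rem*}
Many of the best known actions in this class have disconnected isotropy groups, so that \cite[Theorem~A]{AGZ22} does not apply to them. Examples are the actions on the principal $S^3$-bundles over $\s^4$ in \cite{GZ00} and on the candidates $P_k$, $Q_k$, $R$ for positive curvature in \cite{GWZ08}. Here $H$ is finite and $c=1$, so all parts of Theorems~\ref{A} and~\ref{B} apply. Theorem~\ref{A} continues to apply after taking products with full flag manifolds.

Part~(3) of Theorem~\ref{A} also strengthens the result for the examples $(\cc P^2\sharp\overline{\cc P}{}^2)\times(\s^2)^m$ of \cite{AGZ22}: every complex bundle of large rank over them is itself non-negatively curved. Statements of this kind were previously obtained for particular bases, such as Eschenburg spaces and a few other circle quotients \cite{GAZ20}, and recently by Shen for $\cc P^3$ and its blow-up \cite{She26}. Unlike ours, those results come with explicit rank bounds.
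\end{rem*}

Let us describe the topological results behind these theorems. Call a vector bundle \textbf{stably equivariant} if its sum with some trivial bundle carries the structure of a $G$-vector bundle. If the singular orbits have codimension two, all $G$-vector bundles admit non-negative curvature. As in \cite{AGZ22}, one is thus led to ask when the forgetful map $\K_G^0(M)\to\K^0(M)$ is surjective.

For a homogeneous space $G/H$ with $H$ connected and $\pi_1(G)$ torsion-free, this happens exactly if $\rk G-\rk H\le1$ \cite{GAZ21,AGZ22}. In cohomogeneity one, Carlson \cite{Car22} proved surjectivity for $c=0$ under the conditions on $\pi_1(G)$ and $K_\pm$ mentioned above. The problem of relaxing his rank hypothesis is raised in \cite{AGZ22}, and solved there rationally for connected isotropy groups and singular orbits of even codimension. We solve it integrally and in all codimensions.

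\begin{main}\label{C}
Let $M$ be a closed cohomogeneity one $G$-manifold with two singular orbits of codimension at least two. Suppose that $\pi_1(G)$ is torsion-free and that $d=1$. Then the following are equivalent:
\begin{enumerate}
\item Every complex vector bundle over $M$ is stably equivariant.
\item Every complex vector bundle over $M$ has a stably equivariant positive multiple.
\item Either $c=0$, or $c=1$ and $\dim M$ is odd.
\end{enumerate}
\end{main}

The assumption on $\pi_1(G)$ can always be achieved by passing to a finite cover of $G$, which changes neither $c$ nor $d$. The next result removes the stabilization. It needs no assumption on $c$, $d$ or $\pi_1(G)$.

\begin{main}\label{D}
Suppose that both singular orbits have codimension two and that $H^0$ is abelian. Then there is an integer $k_0$ such that every stably equivariant real or complex vector bundle over $M$ of rank at least $k_0$ carries a $G$-vector bundle structure.
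\end{main}

Following \cite{GAZ21} and \cite{Car22}, we approach Theorem~\ref{C} through Hodgkin's spectral sequence. Instead of computing representation rings or bounding their projective dimension, we estimate their depth at the augmentation ideal. A central torus provides a regular sequence, much as in Duflot's theorem in group cohomology \cite{Duf81}. The point is that this sequence can be prolonged by one more element even when the group is disconnected. Theorem~\ref{D} combines Adams operations with the polynomial identities familiar from the easier Waring problem \cite{Wri34}; sums of squares play a similar role in \cite{GAZ20}.

We do not settle the stable converse soul question for all simply connected manifolds with singular orbits of codimension two. It remains open in corank $c\ge2$, and for real bundles without the factor $2$, in both cases from dimension eight on. Theorem~\ref{C} and Example~\ref{ex:two} show that neither problem can be solved in general by lifting the given action.

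\subsection*{Structure of the article}
Section~\ref{sec:1} contains the facts about group diagrams and curvature that we need. In Section~\ref{sec:2} we prove Theorem~\ref{C} and the first two parts of Theorem~\ref{A}. Section~\ref{sec:3} is devoted to Theorem~\ref{D} and the third part of Theorem~\ref{A}. In Section~\ref{sec:4} we prove Theorem~\ref{B} and give examples concerning the hypotheses.

\section{Cohomogeneity one manifolds and non-negative curvature}\label{sec:1}

\subsection{Preliminaries}
Throughout, $G$ is a compact connected Lie group, and $M$ is a closed connected $G$-manifold of dimension $n$ with orbit space an interval and diagram $(G,H,K_-,K_+)$. Thus $M$ is the union of two disc bundles $G\times_{K_\pm}D(V_\pm)$ along $G/H$. Here $V_\pm$ are the slice representations, and their unit spheres are $K_\pm/H\cong\s^{\ell_\pm}$. We write $\eps_\pm\colon K_\pm\to\{\pm1\}$ for the determinant of $V_\pm$.

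We always assume $\ell_\pm\ge1$, so that $K_\pm=HK_\pm^0$. This is automatic if $M$ is simply connected \cite[Section~1]{GWZ08}. Put $r:=\rk G$ and $s:=\rk H$. The rank of $K_\pm$ is $s+1$ if $\ell_\pm$ is odd and $s$ if $\ell_\pm$ is even. Since $n\equiv r-s+1\pmod 2$, we have
\begin{equation}\label{eq:parity}
\begin{aligned}
c&=r-s-1\equiv n &&\pmod 2\quad\text{if $\ell_-$ or $\ell_+$ is odd,}\\
c&=r-s\equiv n+1 &&\pmod 2\quad\text{if $\ell_-$ and $\ell_+$ are even.}
\end{aligned}
\end{equation}

\subsection{The components of the isotropy groups}
Put $H_\pm:=H\cap K_\pm^0$. These are normal subgroups of $H$ containing $H^0$, and $d=[H:ZH_-H_+]$. The central subgroup $Z$ acts trivially on $M$. For simply connected $M$, the facts in this subsection are essentially contained in \cite[Section~1]{GWZ08}.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item There is a connected $G$-equivariant covering $\widetilde M\to M$ of degree $d$ such that $\widetilde M$ has the same invariants $\ell_\pm$ and $c$ as $M$, and has index $d=1$.
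\item If $M$ is simply connected, then $H=H_-H_+$.
\item The numbers $c$ and $d$ do not change if $G$ is replaced by a finite connected cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde H$ be a subgroup of $H$ containing $H_-H_+$, and put $\widetilde K_\pm:=\widetilde HK_\pm^0$. Then $\widetilde K_\pm\cap H=\widetilde H$, so that $\widetilde K_\pm/\widetilde H=K_\pm/H$ and $K_\pm/\widetilde K_\pm=H/\widetilde H$. The diagram $(G,\widetilde H,\widetilde K_-,\widetilde K_+)$ therefore defines a connected covering of $M$ of degree $[H:\widetilde H]$. Taking $\widetilde H=ZH_-H_+$ gives (1), and taking $\widetilde H=H_-H_+$ gives (2). For (3), note that the centre of the cover is the preimage of the centre of $G$, and that the identity components of the new isotropy groups map onto those of the old ones. Hence the new group $ZH_-H_+$ is the preimage of the old one.
\end{proof}

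\begin{lemma}\label{lem:circle}
If $\ell_+\ge2$, then $H_+=H^0$. If $\ell_+=1$, there is a circle $S_+$ in the centre of $K_+^0$ such that $K_+^0=H^0S_+$ and $gtg^{-1}=t^{\eps_+(g)}$ for all $g\in K_+$, $t\in S_+$. In this case $H_+=H^0C_+$ for the finite cyclic group $C_+:=H\cap S_+$. The same holds with $-$ in place of $+$.
\end{lemma}

\begin{proof}
If $\ell_+\ge2$, then $K_+^0/H_+$ is simply connected, so $H_+$ is connected. If $\ell_+=1$, then $H_+$ is the kernel of the surjection $K_+^0\to SO(V_+)=SO(2)$. Its Lie algebra meets the centre of $\mathfrak k_+$ in a rational hyperplane which is invariant under the finite group $\pi_0(K_+)$. An invariant rational complement is the Lie algebra of a normal circle $S_+$. The formula for the conjugation holds because $S_+\to SO(2)$ is surjective and compatible with conjugation. The remaining claims are immediate.
\end{proof}

We put $C_\pm:=1$ if $\ell_\pm\ge2$, and we fix generators $\gamma_\pm$ of $C_\pm$. Then
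\begin{equation}\label{eq:H}
H=ZH^0C_-C_+\qquad\text{if } d=1,
\end{equation}
and the groups $Z$, $C_-$, $C_+$ centralize $H^0$.

\subsection{Non-negative curvature}
The only geometric input is the following consequence of \cite[Theorem~E]{GZ00}. It is obtained by applying that theorem to the orthonormal frame bundle and then using O'Neill's formula.

\begin{theo}[{\cite[Section~1.2]{AGZ22}}]\label{thm:GZ}
If $\ell_-=\ell_+=1$, then the total space of every $G$-vector bundle over $M$ admits an invariant metric of non-negative curvature.
\end{theo}

\section{K-theory}\label{sec:2}

Every $G$-vector bundle over $M$ is a summand of a product bundle $M\times V$ \cite[Proposition~2.4]{Seg68a}. Hence a complex or real vector bundle is stably equivariant if and only if its class lies in the image of $\K^0_G(M)\to\K^0(M)$ or $\KO_G^0(M)\to\KO^0(M)$, respectively; cf.\ \cite[Section~2.3]{AGZ22}. As in \cite{Car22}, our starting point is the Mayer--Vietoris sequence
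\begin{equation}\label{eq:MV}
0\to\K_G^0(M)\to\R(K_-)\oplus\R(K_+)\to\R(H)\to\K_G^1(M)\to0 .
\end{equation}
Here $\R(K)$ is the complex representation ring of $K$, and the middle map is the difference of the restrictions. We write $\I_K\subset\R(K)$ for the augmentation ideal.

\smallskip
\noindent\textbf{Convention.} For the rest of this section $\pi_1(G)$ is torsion-free, unless stated otherwise.

\subsection{Hodgkin's spectral sequence and depth}
We use the following form of the K\"unneth theorem; see also \cite[Section~4]{HL07}.

\begin{theo}[Hodgkin, Snaith, McLeod \cite{Hod75,Sna72,McL79}]
For a closed $G$-manifold $X$ there is a convergent spectral sequence
\[
\Tor_p^{\R(G)}(\K_G^q(X),\zz)\;\Longrightarrow\;\K^{p+q}(X),
\]
with K-theory graded modulo two. Its edge homomorphism $\K^*_G(X)\otimes_{\R(G)}\zz\to\K^*(X)$ is induced by the forgetful map.
\end{theo}

For an $\R(G)$-module $N$ we abbreviate $\Ext^i(N):=\Ext^i_{\R(G)}(\zz,N)$, and we say that $\depth N\ge m$ if $\Ext^i(N)=0$ for all $i<m$. The ring $\R(G)$ is the tensor product of a polynomial ring and a Laurent polynomial ring, with $r$ variables in total \cite{Hod75}. So $\I_G$ is generated by a regular sequence of length $r$, and the self-duality of the Koszul complex gives $\Tor_p^{\R(G)}(N,\zz)\cong\Ext^{r-p}(N)$.

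\begin{cor}\label{cor:hodgkin}
Suppose that $\K_G^1(X)=0$. If $\depth\K_G^0(X)\ge r-1$, then $\K^0(X)=\K^0_G(X)/\I_G\K^0_G(X)$. If $\depth\K_G^0(X)\ge r$, then moreover $\K^1(X)=0$.
\end{cor}

\begin{proof}
Only the terms with $q=0$ and $p\le1$, respectively $p=0$, can be non-zero.
\end{proof}

Let $K\subset G$ be a closed subgroup and $N$ an $\R(K)$-module. Some power of $\I_K$ lies in $\I_G\R(K)$ \cite[Corollary~3.9]{Seg68b}, so $\I_K$ acts nilpotently on each $\Ext^i(N)$. If $f\in\I_K$ acts injectively on $N$ and $\Ext^{i-1}(N/fN)=0$, then $f$ also acts injectively on $\Ext^i(N)$, which must therefore vanish. By induction,
\begin{equation}\label{eq:regular}
\depth N\ge m\quad\text{if $\I_K$ contains an $N$-regular sequence of length $m$.}
\end{equation}

\subsection{The depth of representation rings}

\begin{lemma}\label{lem:depth}
Let $K\subset G$ be a closed subgroup, and let $S\subset K$ be a torus of dimension $m$ whose centralizer meets every component of $K$. Then $\R(K)$ and $\R(K)/p$, for every prime $p$, have depth at least $m$. If $\rk K>m$, then $\depth\R(K)\ge m+1$.
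\end{lemma}

\begin{proof}
Let $L$ be the centralizer of $S$ in $K$. Then $K/L$ is the adjoint orbit of a generic element of the Lie algebra of $S$. It is connected by assumption, hence a flag manifold with a $K$-invariant complex structure. The index of the twisted Dolbeault operator is an $\R(K)$-linear map $\R(L)\to\R(K)$ which sends $1$ to $1$. So $\R(K)$ is a direct summand of $\R(L)$, and it suffices to treat $L$. Note that $\rk L=\rk K$ and that $S$ is central in $L$.

Every character $\lambda$ of $S$ is the central character of an irreducible representation of $L$, whose determinant restricts to a positive power of $\lambda$. We can therefore choose a homomorphism $\chi=(\chi_1,\dots,\chi_m)\colon L\to U(1)^m$ whose restriction to $S$ is a finite covering. The group $\Lambda\cong\zz^m$ generated by the $\chi_i$ acts on the set of irreducible representations of $L$ by tensor product. This action is free, as one sees from the central characters on $S$. Hence $\R(L)$ is a free $\zz[\Lambda]$-module, and $1-\chi_1,\dots,1-\chi_m$ is a regular sequence on $\R(L)$ and on $\R(L)/p$. By \eqref{eq:regular}, this proves the first claim.

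The quotient $\overline R:=\R(L)/(1-\chi_1,\dots,1-\chi_m)$ has the $\Lambda$-orbits of irreducible representations as a basis. Let $L':=\ker\chi$, so that $L=SL'$. Irreducible representations of $L$ remain irreducible on $L'$. By Schur's lemma, two of them become isomorphic on $L'$ only if they differ by a character of $L/L'$, that is, by an element of $\Lambda$. Thus $\overline R$ embeds into $\R(L')$, and hence into the ring of continuous functions on $L'$.

Now suppose $\rk L>m$, so that $\dim L'>0$. Let $V$ be a faithful representation of $L$. The character of $f:=\dim V-V\in\I_L$ vanishes only at the identity, which is not an isolated point of $L'$. So $f$ acts injectively on $\overline R$, and our regular sequence can be prolonged by $f$.
\end{proof}

\subsection{Actions with a singular orbit of even codimension}

\begin{lemma}\label{lem:oriented}
Let a compact Lie group $K$ act transitively on the unit sphere $K/K_1$ of a representation $K\to SO(V)$ of even dimension. Then $\R(K)\to\R(K_1)$ is surjective.
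\end{lemma}

\begin{proof}
The cokernel embeds into $\K^1_K(V)$. Let $\widehat K\to K$ be the double cover pulled back from $Spin(V)\to SO(V)$. Its kernel is central and acts trivially on $V$, so $\K^1_K(V)$ is a direct summand of $\K^1_{\widehat K}(V)$. The latter group vanishes by the Thom isomorphism \cite{Ati68}.
\end{proof}

\begin{lemma}\label{lem:K1}
If $d=1$ and $\ell_+$ is odd, then $\K^1_G(M)=0$.
\end{lemma}

\begin{proof}
Let $A_\pm\subset\R(H)$ be the image of $\R(K_\pm)$. By \eqref{eq:MV} we need to show that $A_-+A_+=\R(H)$. If $\eps_+$ is trivial, this follows from Lemma~\ref{lem:oriented}. Otherwise, as $\eps_+$ is trivial on $ZK_+^0$, equation \eqref{eq:H} shows that $\ell_-=1$ and $\eps_+(\gamma_-)=-1$. We may then exchange the roles of $+$ and $-$. This leaves the case
\[
\ell_-=\ell_+=1,\qquad \eps_+(\gamma_-)=\eps_-(\gamma_+)=-1 .
\]
Put $K'_\pm:=\ker\eps_\pm$ and $H'_\pm:=H\cap K'_\pm$. By Lemma~\ref{lem:oriented}, the restriction $\R(K'_\pm)\to\R(H'_\pm)$ is surjective. Since $K_\pm=HK'_\pm$, it follows that $A_\pm$ contains every representation induced from $H'_\pm$.

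Let $\rho$ be an irreducible representation of $H$. If it is reducible on the subgroup $H'_+$ of index two, then it is induced from $H'_+$ and lies in $A_+$. Suppose it is irreducible on $H'_+$. By Lemma~\ref{lem:circle}, the element $\gamma_+$ is central in $H'_+$ and is conjugated to its inverse by $\gamma_-$. So $\rho(\gamma_+)=\pm1$. If the sign is $+$, then $\rho$ factors through $H/C_+=K_+/S_+$ and lies in $A_+$. If the sign is $-$, the same argument shows that $\rho\otimes\eps_-\in A_+$. Moreover, $\rho\oplus(\rho\otimes\eps_-)$ is induced from $H'_-$ and lies in $A_-$. So $\rho\in A_-+A_+$ in all cases.
\end{proof}

\begin{prop}\label{prop:odd}
If $d=1$ and $\ell_+$ is odd, then $\depth\K_G^0(M)\ge s+1$. If moreover $c\le1$, then $\K_G^0(M)\to\K^0(M)$ is surjective.
\end{prop}

\begin{proof}
Let $S$ be a maximal torus of $H^0$. By \eqref{eq:H}, its centralizer meets every component of $H$, and hence every component of $K_\pm$. By Lemma~\ref{lem:depth}, the modules $\R(H)$ and $\R(K_-)$ have depth at least $s$, and $\R(K_+)$ has depth at least $s+1$. By Lemma~\ref{lem:K1}, the sequence \eqref{eq:MV} is short exact. Consequently $\depth\K^0_G(M)\ge s$, and
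\[
\Ext^s(\K_G^0(M))=\ker\bigl(\Ext^s(\R(K_-))\to\Ext^s(\R(H))\bigr).
\]
If $\ell_-$ is odd, then $\Ext^s(\R(K_-))=0$ by Lemma~\ref{lem:depth}, and the first claim follows.

Suppose that $\ell_-$ is even. The abelian group $\Ext^s(\R(K_-))$ is torsion-free, because $\Ext^{s-1}(\R(K_-)/p)=0$ for every prime $p$. Let $\tau\colon\R(H)\to\R(K_-)$ be Segal's induction, given by the index of the twisted de Rham operator on $K_-/H$ \cite[\S2]{Seg68b}. It is $\R(K_-)$-linear, and the virtual dimension of $\tau(1)$ is the Euler characteristic of $\s^{\ell_-}$. So restriction followed by $\tau$ is multiplication by $2+\nu$ for some $\nu\in\I_{K_-}$. As $\nu$ acts nilpotently on the torsion-free group $\Ext^s(\R(K_-))$, the element $2+\nu$ acts injectively on it. Hence the kernel above vanishes in this case too.

Finally, $s+1=r-c$ by \eqref{eq:parity}, so the second claim follows from Corollary~\ref{cor:hodgkin}.
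\end{proof}

\subsection{Actions with two singular orbits of odd codimension}

\begin{prop}\label{prop:even}
If $d=1$, $c=0$ and both $\ell_\pm$ are even, then $\K_G^0(M)\to\K^0(M)$ is surjective.
\end{prop}

\begin{proof}
Here $H^0$ contains a maximal torus $T$ of $G$, and hence contains $Z$. By \eqref{eq:H}, all isotropy groups are connected. Let $K$ be one of the groups $T$, $H$, $K_\pm$. Lemma~\ref{lem:depth} and Corollary~\ref{cor:hodgkin} give $\K^1(G/K)=0$ and $\K^0(G/K)=\R(K)/\I_G\R(K)$. As $\R(K)$ is a direct summand of $\R(T)$, the group $\K^0(G/K)$ embeds into $\K^0(G/T)$. The Mayer--Vietoris sequence now identifies $\K^0(M)$ with $\K^0(G/K_-)\cap\K^0(G/K_+)$. This intersection is contained in $\K^0(G/T)^W$, where $W$ is the group generated by the Weyl groups of $K_-$ and $K_+$. Similarly, \eqref{eq:MV} identifies $\K^0_G(M)$ with $\R(T)^W$. It thus suffices to show that $\R(T)^W\to\K^0(G/T)^W$ is surjective.

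The roots of $G$ whose reflections lie in $W$ define a root datum on $T$ with Weyl group $W$. Holomorphic induction for the corresponding compact connected Lie group is an $\R(T)^W$-linear projection $\pi\colon\R(T)\to\R(T)^W$. As $\R(G)\subset\R(T)^W$, it descends to an endomorphism of $\K^0(G/T)$. Let $x\in\K^0(G/T)^W$, with lift $\tilde x\in\R(T)$. Then $|W|x$ is the image of $\sum_{w\in W}w\tilde x$ and is therefore fixed by $\pi$. Since $\K^0(G/T)$ is torsion-free, $x$ is fixed by $\pi$. So $x$ is the image of $\pi(\tilde x)\in\R(T)^W$.
\end{proof}

\subsection{Necessity of the rank condition}
For the actions considered in \cite{AGZ22}, the bound $c\le1$ is derived there from the structure of pure Sullivan models. The following elementary argument works for every action and needs no assumption on $\pi_1(G)$.

\begin{prop}\label{prop:nec}
Let $X$ be a closed connected $G$-manifold, and let $r-c$ be the maximal rank of an isotropy group. Suppose that $\K^0_G(X)\otimes\qq\to\K^0(X)\otimes\qq$ is surjective. Then $c\le1$. If $c=1$ and $X$ is orientable, then $\dim X$ is odd.
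\end{prop}

\begin{proof}
We use rational coefficients and write $X_U$ for the Borel construction of a subgroup $U$. The isotropy groups of a maximal torus have only finitely many Lie algebras, all of dimension at most $r-c$. So some subtorus $T^c$ acts almost freely. Suppose $c\ge1$, and let $U\subset T^c$ be a circle. Then $\Hh^*(X_U)\cong\Hh^*(X/U)$ is finite-dimensional and vanishes in degrees $\ge\dim X$. The Chern character of a $G$-vector bundle extends to $X_U$, so our assumption implies that $\Hh^{\mathrm{even}}(X_U)\to\Hh^{\mathrm{even}}(X)$ is surjective. This is impossible if $X$ is orientable and of even dimension.

By the Gysin sequence of $X\to X_U$, the surjectivity also implies that multiplication by the Euler class is injective on $\Hh^{\mathrm{odd}}(X_U)$. The Euler class is nilpotent, so $\Hh^{\mathrm{odd}}(X_U)=0$ and $\chi(X_U)>0$. If $c\ge2$, choose a two-torus with $U\subset T^2\subset T^c$. Up to homotopy, $X_U$ is a circle bundle over $X_{T^2}$, and $\Hh^*(X_{T^2})$ is finite-dimensional. Hence $\chi(X_U)=0$, a contradiction.
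\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Clearly (1) implies (2). If one of the $\ell_\pm$ is odd, then (3) is equivalent to $c\le1$ by \eqref{eq:parity}, and the theorem follows from Propositions~\ref{prop:odd} and~\ref{prop:nec}.

If both $\ell_\pm$ are even, then (3) is equivalent to $c=0$, which implies (1) by Proposition~\ref{prop:even}. In this case $H=ZH^0$, so $G/H$ is orientable. As the singular orbits have codimension at least three, $M$ is orientable as well. So (2) implies (3) by Proposition~\ref{prop:nec}.
\end{proof}

\subsection{Stabilization for arbitrary isotropy groups}

\begin{prop}\label{prop:transfer}
Suppose that $\ell_+$ is odd and that $c\le1$, and put $q:=d^{\lfloor n/2\rfloor+1}$. Then $qE$ is stably equivariant for every complex vector bundle $E$ over $M$, and $2qE$ is stably equivariant for every real one.
\end{prop}

\begin{proof}
Let $p\colon\widetilde M\to M$ be the covering from Lemma~\ref{lem:cover}, and let $x\in\K^0(M)$. By Proposition~\ref{prop:odd}, $p^*x$ comes from $\K^0_G(\widetilde M)$. Direct images of $G$-vector bundles under $p$ are $G$-vector bundles, so $p_*p^*x=x\cdot p_*1$ comes from $\K_G^0(M)$. Thus the image of the forgetful map contains the ideal generated by $p_*1$. Write $p_*1=d+\nu$ with $\nu\in\Kr^0(M)$, and put $m:=\lfloor n/2\rfloor+1$. Since $\nu$ has skeletal filtration at least two, $\nu^m=0$. So $q=d^m-(-\nu)^m$ lies in this ideal, which proves the complex case. For a real bundle $E$, note that $2E$ is the real bundle underlying $E\otimes\cc$.
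\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, Parts (1) and (2)]
Replace $G$ by a finite cover which is the product of a simply connected group and a torus. By Lemma~\ref{lem:cover}, this affects neither $c$ nor $d$, and $d=1$ if $M$ is simply connected. Now combine Proposition~\ref{prop:transfer} with Theorem~\ref{thm:GZ}.
\end{proof}

\section{Vector bundles of large rank}\label{sec:3}

In this section $\ell_-=\ell_+=1$ and $H^0$ is abelian, while $\pi_1(G)$ is arbitrary. By Lemma~\ref{lem:circle}, the groups $K_\pm^0$ are tori.

\subsection{Complements of bounded dimension}
We identify virtual representations with their characters, and call them \textbf{genuine} if all multiplicities are non-negative. An irreducible representation of $K_\pm$ need not be contained in a genuine representation of $G$ of small dimension. Virtual representations of $G$ do better.

\begin{lemma}\label{lem:complement}
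There is an integer $b$ with the following property. For every irreducible representation $\rho$ of $K_-$ or $K_+$ there is an element $y\in\R(G)$ of virtual dimension $b$ whose restrictions to $K_-$ and $K_+$ are genuine, and whose restriction to the respective group contains $\rho$.
\end{lemma}

\begin{proof}
Let $W$ be the Weyl group of $G$, so that $\R(G)=\R(T)^W$ for every maximal torus $T$. We first construct an element $u\in\R(G)$ which vanishes on $K_\pm\setminus K_\pm^0$, and whose restriction to every torus in $G$ is genuine and contains the trivial representation.

Let $K$ be one of $K_\pm$, let $g\in K\setminus K^0$, and let $S_g$ be the identity component of the centralizer of $g$ in the torus $K^0$. The homomorphism $K^0\times S_g\to K^0$, $(t,t')\mapsto g^{-1}tgt^{-1}t'$, is surjective on Lie algebras and hence surjective. So every element of $gK^0$ is conjugate to an element of $gS_g$. As $G$ is connected, $g$ and $S_g$ lie in a common maximal torus $T$. The element $g$ has finite order modulo $S_g$ and does not lie in $S_g$. So there is a character $\mu$ of $T$, trivial on $S_g$, such that $\mu(g)$ is a root of unity of some order $m\ge2$. The element
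\[
u_g:=\prod_{w\in W}\bigl(1+w\mu+\dots+(w\mu)^{m-1}\bigr)\in\R(T)^W
\]
vanishes on $gS_g$, and hence on $gK^0$. Let $u$ be the product of the $u_g$, with one factor for each non-identity component of $K_-$ and of $K_+$.

Now let $\rho$ be an irreducible representation of $K_+$, say. Choose a weight of $\rho|_{K_+^0}$, extend it to a character $\lambda$ of a maximal torus of $G$ containing $K_+^0$, and put $y:=u\cdot\sum_{w\in W}w\lambda$. Its virtual dimension $b=|W|\dim u$ does not depend on $\rho$. For $K=K_\pm$, the character $y$ vanishes outside $K^0$. So the multiplicity of an irreducible representation $\sigma$ in $y|_K$ is
\[
\langle y,\sigma\rangle_K=\frac{1}{|\pi_0(K)|}\,\langle y,\sigma\rangle_{K^0}.
\]
This is non-negative because $y|_{K^0}$ is genuine. It is positive for $\sigma=\rho$ because $y|_{K_+^0}$ contains $\lambda$.
\end{proof}

By \eqref{eq:MV}, an element $x\in\K_G^0(M)$ is a pair $(x_-,x_+)$ of virtual characters of $K_\pm$ which agree on $H$. Let $\|x\|$ be the larger of their supremum norms, and let $\bar x\in\Kr^0(M)$ be the underlying stable class of $x$. We write $J\subset\Kr^0(M)$ for the subgroup of all such classes.

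\begin{lemma}\label{lem:norm}
The class $\bar x$ is the stable class of a $G$-vector bundle of rank at most $\|x\|+2b\|x\|^2$.
\end{lemma}

\begin{proof}
By the orthogonality relations, the sum of the squares of the multiplicities in $x_\pm$ is at most $\|x\|^2$. So $x_-$ and $x_+$ together have at most $2\|x\|^2$ negative summands. For each of them we add to $x$ an element $y$ as in Lemma~\ref{lem:complement}. This does not change $\bar x$, because elements of $\R(G)$ have trivial underlying stable class. The result is a pair of genuine representations of $K_\pm$ which are isomorphic over $H$ and satisfy the stated bound. The associated bundles over the two halves of $M$ glue to a $G$-vector bundle representing this pair.
\end{proof}

\subsection{Adams operations}

\begin{lemma}\label{lem:waring}
There is a constant $B$ such that every element of $J$ is of the form $\bar x$ with $\|x\|\le B$.
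\end{lemma}

\begin{proof}
Put $m:=\lfloor n/2\rfloor$. We claim that there are integers $a_j$, an integer $D\ge1$ and linear polynomials $l_j(t)$ with positive integer coefficients such that
\begin{equation}\label{eq:waring}
\sum_j a_j\,l_j(t)^i=Dt\qquad\text{for all } i=1,\dots,m.
\end{equation}
Indeed, consider the $\qq$-span of the vectors $(l,l^2,\dots,l^m)\in\qq[t]^m$, where $l$ runs over all such polynomials. Using $l,2l,\dots,ml$ and the Vandermonde determinant, we see that it contains each vector $(0,\dots,l^i,\dots,0)$. The polynomials $(t+1)^i,\dots,(t+i+1)^i$ span all polynomials of degree at most $i$. So the span contains $(t,\dots,t)$, and the claim follows by clearing denominators.

The Adams operations act on characters by $(\psi^lx_\pm)(g)=x_\pm(g^l)$, so that $\|\psi^lx\|\le\|x\|$. On the other hand, the Chern character identifies $\Kr^0(M)\otimes\qq$ with $\bigoplus_{i=1}^m\Hh^{2i}(M;\qq)$, and $\psi^l$ acts on the $i$-th summand by $l^i$. For every integer $t\ge0$, the element
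\[
\sum_j a_j\,\psi^{l_j(t)}x
\]
therefore has norm at most $\sum_j|a_j|\,\|x\|$, and by \eqref{eq:waring} its stable class equals $Dt\bar x$ modulo torsion. Changing the sign covers negative $t$. We apply this to finitely many elements $x$ whose classes generate $J$. It follows that all elements of $DJ$ are represented, modulo torsion, by elements of uniformly bounded norm. As $J/DJ$ and the torsion subgroup of $J$ are finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Lemmas~\ref{lem:norm} and~\ref{lem:waring}, every element of $J$ is the stable class of a $G$-vector bundle of rank at most some fixed $k_1$. Let $J_\rr\subset\KOr{}^0(M)$ be the group of stable classes of real $G$-vector bundles. It is finitely generated, and the realification of $J$ is a subgroup containing $2J_\rr$, hence of finite index. So after enlarging $k_1$, the same bound holds for $J_\rr$.

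Put $k_0:=\max\{k_1,n+1\}$. A stably equivariant bundle $E$ of rank at least $k_0$ is then stably isomorphic to a $G$-vector bundle of the same rank. Stably isomorphic bundles of equal rank greater than $n$ are isomorphic \cite[Chapter~9]{Hus94}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}, Part (3)]
Pass to a finite cover of $G$ as before, and combine Proposition~\ref{prop:transfer}, Theorem~\ref{D} and Theorem~\ref{thm:GZ}.
\end{proof}

\section{Real vector bundles and examples}\label{sec:4}

\subsection{Dimensions at most seven}
In this subsection $M$ is simply connected, $\ell_-=\ell_+=1$ and $n\le7$. We assume, as we may, that $G$ is the product of a simply connected group and a torus. By Lemmas~\ref{lem:cover} and~\ref{lem:circle} we have $H=H^0C_-C_+$.

\begin{lemma}\label{lem:lowrank}
Either $c\le1$, or $M$ is a $2$-connected six-manifold.
\end{lemma}

\begin{proof}
By van Kampen's theorem, $\pi:=\pi_1(G/H)$ is the product of the two cyclic normal subgroups generated by the circles $K_\pm/H$. Dividing $G/H$ by the semisimple factor of $G$ gives a fibration over a torus $T^b$. Hence $\pi$ is virtually $\zz^b$, so that $b\le2$. The universal cover $N$ of the fibre is a closed homogeneous space of dimension $n-1-b$ and corank $r-s-b=c+1-b$. A torus of this rank acts almost freely on $N$. An almost free torus action on a closed simply connected rationally elliptic manifold has rank at most one third of the dimension \cite[Theorem~A]{GKR21}. Therefore
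\[
3(c+1-b)\le n-1-b\le 6-b.
\]
Suppose $c\ge2$. Then $b=c=2$, and $n=6$ by \eqref{eq:parity}. So $N=\s^3$ and $\pi_2(G/H)=0$. As $\pi$ is virtually $\zz^2$, the two cyclic normal subgroups are infinite and meet trivially, so $\pi$ is their direct product. It follows that $\pi_1(G/K_\pm)\cong\zz$ and $\pi_2(G/K_\pm)=0$. Hence $\Hh_2(G/K_\pm)=0$, and $\Hh_1(G/H)\to\Hh_1(G/K_-)\oplus\Hh_1(G/K_+)$ is an isomorphism. The Mayer--Vietoris sequence gives $\Hh_2(M)=0$.
\end{proof}

Let $\beta$ be the Bockstein homomorphism from $\zz_2$-coefficients to integral coefficients, and let $W_3=\beta w_2$. This class is additive for virtual bundles over simply connected spaces, such as $M$ and its Borel construction $M_G$.

\begin{lemma}\label{lem:W3}
Every class $\alpha\in\Hh^3(M;\zz)$ with $2\alpha=0$ is the class $W_3$ of a virtual real $G$-vector bundle.
\end{lemma}

\begin{proof}
Suppose first that $\pi_1(H^0)$ has torsion. Let $P$ be the product of $H^0$ and the identity component of its centralizer in $G$. It contains $S_\pm$, and hence $H$ and $K_\pm$. So $M$ fibres equivariantly over $G/P$, and the fibre is the manifold with diagram $(P,H,K_-,K_+)$, of dimension at least two. Thus $G/P$ is simply connected and of dimension at most five. As $P/H^0$ is a Lie group, $\pi_1(H^0)$ injects into $\pi_1(P)$. Since $\pi_1(G)$ is torsion-free, it follows that $\pi_2(G/P)$ has torsion. The only simply connected homogeneous space of dimension at most five with this property is the Wu manifold $SU(3)/SO(3)$, see \cite{DeV14}. The fibre is then $\s^2$, and the Gysin sequence shows that $\Hh^3(M;\zz)$ is generated by the pullback of the generator $W_3(T(G/P))$ of $\Hh^3(G/P;\zz)$. This settles the first case.

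Now suppose that $\pi_1(H^0)$ is torsion-free. Write $\alpha=\beta w$. Since $\Hh^1(M;\zz_2)$ and $\Hh^3(\B G;\zz_2)$ vanish, $w$ extends to $M_G$, and hence so does $\alpha$. It is thus enough to show that $\Hh^3(M_G;\zz)$ is generated by the classes $W_3$ of virtual real $G$-vector bundles. We consider the restriction
\[
\Hh^3(M_G;\zz)\to\Hh^3((G/H)_G;\zz)=\Hh^3(\B H;\zz)
\]
and treat its image and its kernel separately.

\emph{The image.} Put $F:=H/H^0$ and $\overline K_\pm:=K_\pm/H^0$. The groups $\Hh^1(\B H^0;\zz)$ and $\Hh^3(\B H^0;\zz)$ vanish, and $K_\pm$ acts trivially on the free abelian group $\Hh^2(\B H^0;\zz)$. By the Serre spectral sequence, $\Hh^3(\B H;\zz)$ is a quotient of $\Hh^3(\B F;\zz)$, and $\Hh^3(\B K_\pm;\zz)$ is a quotient of $\Hh^3(\B\overline K_\pm;\zz)$.

If $\eps_+$ is trivial, then $\overline K_+$ is abelian and generated by $S_+$ and $\gamma_-$. It is therefore the product of a circle and a cyclic group, and $\Hh^3(\B K_+;\zz)=0$. The restriction factors through this group, so its image is zero. The same holds if $\eps_-$ is trivial.

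Otherwise, each of $\gamma_\pm$ conjugates the other to its inverse, so $F$ is a quotient of the quaternion group $Q_8$. It surjects onto $\zz_2^2$ via $(\eps_-,\eps_+)$. If $F=Q_8$, then $\Hh^3(\B F;\zz)=0$. If $F=\zz_2^2$, then $\Hh^3(\B F;\zz)\cong\zz_2$ is generated by the class $W_3$ of the sum of the three non-trivial real characters. In this case $\overline K_\pm\cong O(2)$, and this representation extends to both groups as $\rr^2\oplus\det$. So it extends to a real $G$-vector bundle over $M$, whose class $W_3$ generates the image.

\emph{The kernel.} Let $\Sigma$ be the union of the singular orbits, and let $Y$ be the pair $(M_G,(M\setminus\Sigma)_G)$. The kernel is the image of $\Hh^3(Y;\zz)$. By the Thom isomorphism, this group is the sum of the groups $\Hh^1(\B K_\pm;\zz^{\eps_\pm})$ with twisted coefficients. These are killed by $2$, as one sees by transfer from $\ker\eps_\pm$. Hence $\Hh^3(Y;\zz)$ is generated by the Bocksteins of the two Thom classes, which span $\Hh^2(Y;\zz_2)$.

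Over the tube around $G/K_\pm$, consider the bundles associated with $V_\pm$ and with $\rr\oplus\det V_\pm$. Away from the singular orbit they are equivariantly isomorphic, by the splitting into the radial and the angular direction. Their difference class in $\KO^0_G(M,M\setminus\Sigma)$ restricts to the generator of $\KO^0(D^2,\s^1)$ on a normal disc. So its second Stiefel--Whitney class is the corresponding Thom class. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorems~\ref{thm:GZ} and~\ref{D}, it suffices to show that every real vector bundle $E$ is stably equivariant. Over a $2$-connected six-manifold, every real bundle is stably trivial. So by Lemma~\ref{lem:lowrank} we may assume $c\le1$. By Lemma~\ref{lem:W3}, we may change the stable class of $E$ by an equivariant one so as to achieve $W_3(E)=0$.

The only non-trivial homotopy groups of $SO/U$ in degrees at most six are $\pi_2\cong\pi_6\cong\zz$. So there are two obstructions to a stable complex structure on $E$. The first is $W_3(E)$. The second lies in $\Hh^7(M;\zz)$, and a non-zero multiple of it equals the torsion class $W_7(E)$ \cite{Mas61,AM26}. As $\Hh^7(M;\zz)$ is torsion-free, both obstructions vanish. Thus $E$ is stably complex, and hence stably equivariant by Proposition~\ref{prop:odd}.
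\end{proof}

\subsection{The role of the hypotheses}
In the following examples, a circle factor of $G$ rotates a factor $\s^2$, and the rest of $G$ acts transitively on the remaining factors. So the singular orbits have codimension two. The first example is an obstruction to curvature itself. The other three only concern equivariant structures.

\begin{example}[The corank]\label{ex:rank}
For $c\ge2$, the action of $T^{c+1}$ on $M=\s^2\times T^c$ has trivial principal isotropy group and corank $c$. Let $E$ be a complex bundle with $p_1(E)\neq0$, pulled back along $M\to\s^2\times T^2\to\s^4$. Suppose that $qE\times\rr^k$ has non-negative curvature for some $q\ge1$. By the splitting theorem, a finite cover of it is diffeomorphic to $N\times T^c$ with $N$ simply connected, see \cite{BK01}. Then $N\simeq\s^2$, so the first Pontryagin class of this cover vanishes. But that class is the pullback of $q\,p_1(E)$, which is rationally non-zero. This obstruction is due to Belegradek and Kapovitch \cite{BK01}.
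\end{example}

\begin{example}[The factor $2$ and the bound $n\le7$]\label{ex:two}
Let $G=U(1)\times SU(2)^3$ act on $M=(\s^2)^4$. Here $c=0$ and $H=T^3$. Real $G$-vector bundles over $M$ correspond to real $(U(1)\times T^3)$-vector bundles over the first factor $\s^2$, on which $T^3$ acts trivially. The $T^3$-fixed part of such a bundle gives a bundle pulled back from $\s^2$, and its complement has an invariant complex structure. So every real $G$-vector bundle is stably complex. However, $\s^8$ is a stable wedge summand of $M$, and the realification $\Kr^0(\s^8)\to\KOr{}^0(\s^8)$ is not surjective. Hence some real bundle over $M$ is not stably equivariant. The analogous observation for the transitive action is made in \cite{GAZ21}.
\end{example}

\begin{example}[The index $d$]
Let $G=U(1)\times SU(2)^3$ act on $M=\s^2\times(\rr P^2)^3$. Here $c=0$ and $d=8$. The restriction of a complex $G$-vector bundle to a singular orbit $(\rr P^2)^3$ is homogeneous. Its class therefore lies in the image of $\K^0(\rr P^2)^{\otimes3}\cong\zz\oplus\zz_2^7$. By the K\"unneth formula, $\Kr^0((\rr P^2)^3)$ has order $2^8$. As the orbit is a retract of $M$, some complex bundle over $M$ is not stably equivariant. So the assumption $d=1$ cannot be dropped from Theorem~\ref{C}.
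\end{example}

\begin{example}[The group $H^0$]
Let $G=U(1)\times Spin(5)$ act on $M=\s^2\times\s^4$, so that $H=Spin(4)$. All complex bundles are stably equivariant by Theorem~\ref{C}. But $H$ has only finitely many representations of each dimension, while $\Kr^0(\s^4)$ is infinite. So the assumption that $H^0$ is abelian cannot be dropped from Theorem~\ref{D}.
\end{example}

\end{document}
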